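\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\fn}[1]{\texttt{#1}}
\newcommand{\Bag}{\mathsf{Bag}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\NotRel}{\mathsf{NotRel}}
\newcommand{\Todo}{\mathsf{Todo}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{A Paige--Tarjan Algorithm for Symbolic Automata,\\
with an Optimal Number of Satisfiability Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transitions of a symbolic automaton carry predicates instead of letters.
An algorithm may only combine these predicates with Boolean connectives and
test them for satisfiability. The known algorithms for bisimulation on such
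automata are either at least quadratic or exponential, and D'Antoni and Veanes
asked whether the algorithm of Paige and Tarjan has an efficient symbolic
counterpart. We show that it has. Let $n$ be the number of states and $m$ the
number of transitions, and count each connective and each test as one step.
We compute the coarsest bisimulation deterministically in $O(m\log n)$ steps,
of which only $O(n\log n)$ are tests. This number of tests is optimal, even
for randomized algorithms. Some of our tests involve many predicates, and we
prove that this cannot be avoided. The same tools give the simulation preorder
in $O(|P_{sim}|\,m\log n)$ steps, where $P_{sim}$ is the set of simulation
equivalence classes. Neither algorithm generates minterms or asks for a model
of a predicate.
\end{abstract}

\section{Introduction}

Symbolic automata handle very large or infinite alphabets by labelling
transitions with predicates, called \emph{guards}. They serve to process
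Unicode text, to analyse string sanitizers and to decide monadic second-order
logics. As for ordinary automata, bisimulation and simulation are the usual
means of reducing them and of speeding up inclusion tests. The tutorial
\cite{DV17b} surveys the model.

\subsection{The Last Twelve Years}

Consider an automaton with $n$ states and $m$ transitions. Over a finite
alphabet, the coarsest bisimulation is computed in $O(m\log n)$ time by the
algorithm of Paige and Tarjan \cite{PT87}; see \cite{Val09} for labelled
transitions. This algorithm repeatedly cuts a set of states $S$ into a small
part $B$ and the remainder $S\setminus B$, and it reads only the transitions
that enter $B$. To learn which letters lead from a state $p$ into
$S\setminus B$, it keeps one counter for each triple made of $p$, a letter
and $S$.

A symbolic automaton can be turned into an ordinary one whose letters are the
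\emph{minterms}, that is, the satisfiable conjunctions in which every guard
occurs either positively or negatively. There may be $2^m$ of them. For
deterministic automata, D'Antoni and Veanes \cite{DV14} avoid minterms with a
variant of Hopcroft's algorithm that makes $O(n^2\log n)$ tests. For
nondeterministic automata they give three algorithms \cite{DV17a}. Two are at
least quadratic. The third follows Paige and Tarjan, but its symbolic counters
are exponential in the number of guards. The existence of an efficient
symbolic adaptation of the Paige--Tarjan algorithm is one of the open problems
listed in \cite{DV17b}.

The situation is similar for simulation. Over a finite alphabet it can be
computed in $O(|P_{sim}|\,m)$ time \cite{Cec13}, with the partition-relation
pairs of \cite{GPP03,RT10}. For symbolic automata, Hol\'{\i}k, Leng\'al,
S\'{\i}\v{c}, Veanes and Vojnar \cite{HLS18} give one algorithm that keeps the
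counters and is exponential in the out-degree, and one that drops them and is
quadratic in $m$. They leave the use of partition-relation pairs to future
work.

The closest work outside symbolic automata is that of Deifel, Milius,
Schr\"oder and Wi{\ss}mann \cite{DMSW19} on systems weighted in a commutative
monoid. They replace counters by balanced trees of partial sums, at the price
of a second logarithmic factor, and they sort the states by their weights.
Predicates form a monoid under disjunction, but they come with no order by
which to sort them. Grouping $k$ predicates by pairwise equivalence tests may
take $\binom k2$ tests.

\subsection{Our Contributions}

Our main tool groups $k$ predicates into their equivalence classes, of sizes
$k_1,k_2,\dots$, with $O(1+\sum_i k_i\log(k/k_i))$ tests. This entropy is also
the dominant term in the cost of sorting a multiset by comparisons
\cite{MS76}. We first build the pointwise majority of the predicates, which
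needs no test. Any given letter then witnesses a deviation from the majority
for at most half of them. An increasing chain of predicates, refined as we go,
assigns each deviating predicate to such a letter without ever naming the
letter. This yields groups of at most half the size, on which we recurse.

For the counters we use trees of disjunctions, as in \cite{DMSW19}. We update
them in batches, and the logarithms paid by one transition then telescope.
Together the two tools give $O(m\log n)$ steps and $O(n\log n)$ tests
(Theorem~\ref{th:bisim}), which answers the question of \cite{DV17b}. The
bound on tests is optimal (Theorem~\ref{th:lower}), and it improves on
\cite{DV14} already for deterministic automata. We then obtain a simulation
algorithm based on partition-relation pairs that takes $O(|P_{sim}|\,m\log n)$
steps (Theorem~\ref{th:sim}).

These bounds count calls to the Boolean algebra, not the time spent inside
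them. A predicate tested by the bisimulation algorithm is a circuit with
$O(m)$ gates over the guards. So if guards have size at most $\ell$, terms
share their subterms, and a test of size $O(s)$ takes time $f(s)$, then the
running time is $O(m\log n+n\log n\cdot f(m\ell))$. Theorem~\ref{th:lower}
shows that large tests are necessary: with tests of bounded size, quadratically
many are needed.

Sections~\ref{sec:prelim} and~\ref{sec:theory} give the definitions and the
facts on which the algorithms rest. Section~\ref{sec:base} presents the
bisimulation algorithm. Section~\ref{sec:complexity} analyses it, proves the
lower bounds and treats simulation. The data structures are described in
Section~\ref{sec:data}.

\section{Preliminaries}\label{sec:prelim}

An \emph{effective Boolean algebra} has a set of \emph{letters} and a set of
\emph{predicates}. Each predicate $\varphi$ denotes a set of letters
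$\llbracket\varphi\rrbracket$. The algebra provides the constants $\bot$ and
$\top$, the connectives $\wedge,\vee,\neg$, and a \emph{test} that tells
whether $\llbracket\varphi\rrbracket\neq\emptyset$, in which case $\varphi$ is
\emph{satisfiable}. We write $\varphi\oplus\psi$ for exclusive or,
$\varphi\sqsubseteq\psi$ for inclusion of the denotations and
$\varphi\equiv\psi$ for their equality. Each of these two relations is decided
by one test. Predicates are handled through pointers. A \emph{step} is a RAM
instruction, a connective or a test. Logarithms are in base~2.

A \emph{symbolic automaton} $T$ consists of a set $Q$ of $n\geq2$ states and
of $m$ transitions $p\tr{\varphi}q$. We assume that $T$ is \emph{normalized}:
guards are satisfiable, each ordered pair of states carries at most one
transition, and no state is isolated. Thus $n\leq 2m\leq 2n^2$. Satisfiability
of the guards is a customary assumption \cite{HLS18}; checking it would take
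$m$ further tests. For $p\in Q$ and $X\subseteq Q$, let
\[
  \Gamma(p,X)=\bigvee\{\varphi\mid p\tr{\varphi}q,\ q\in X\},
\]
which denotes the letters that can lead from $p$ into $X$. For a relation $R$
on $Q$, let $R(q)=\{r\mid q\,R\,r\}$. The \emph{classes} of a preorder $R$ are
those of $R\cap R^{-1}$. The members of a partition are called \emph{blocks}.

\begin{definition}
A relation $R$ on $Q$ is a \emph{simulation} if $p\,R\,r$ and
$p\tr{\varphi}q$ imply $\varphi\sqsubseteq\Gamma(r,R(q))$. A
\emph{bisimulation} is a symmetric simulation.
\end{definition}

These are the usual notions for the system obtained by replacing each guard by
its letters. Given a partition $P_{init}$, there is a largest bisimulation
that relates only states of a same block. It is an equivalence, and $P_{bis}$
denotes its set of classes. Given a preorder $R_{init}$, let $R_{sim}$ be the
largest simulation contained in it. It is a preorder, and $P_{sim}$ denotes
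its set of classes. Final states are taken into account through $P_{init}$ or
$R_{init}$. A preorder is represented by its classes and a Boolean matrix
indexed by them.

\section{Underlying Theory}\label{sec:theory}

We begin with the symbolic form of the facts behind the Paige--Tarjan
algorithm. A partition is \emph{stable} for $X\subseteq Q$ if
$\Gamma(p,X)\equiv\Gamma(r,X)$ whenever $p$ and $r$ share a block. Every
refinement of a stable partition is stable.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item $P_{bis}$ is stable for every union of its blocks.
\item A partition that is stable for each of its blocks is the set of classes
  of a bisimulation.
\item Let $B\subseteq S\subseteq Q$. If $p$ has no transition into $B$, then
  $\Gamma(p,B)\equiv\bot$ and $\Gamma(p,S\setminus B)\equiv\Gamma(p,S)$.
  Otherwise $\Gamma(p,B)\not\equiv\bot$.
\end{enumerate}
\end{lemma}
\begin{proof}
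For 1, let $X$ be a union of blocks and let $p,r$ be bisimilar. Each
transition $p\tr{\varphi}q$ with $q\in X$ has $\varphi\sqsubseteq\Gamma(r,X)$,
since the block of $q$ lies in $X$. Hence $\Gamma(p,X)\sqsubseteq\Gamma(r,X)$,
and the converse holds by symmetry. For 2, if $p,r$ share a block,
$p\tr{\varphi}q$, and $B$ is the block of $q$, then
$\varphi\sqsubseteq\Gamma(p,B)\equiv\Gamma(r,B)$. Item 3 follows from the
definition of $\Gamma$ and the satisfiability of guards.
\end{proof}

To split a block we must group predicates by equivalence. The next two
definitions are central to the paper.

\begin{definition}
Let $(\varphi_x)_{x\in X}$ be a family of $k$ predicates. Its \emph{majority}
is a predicate $\mu$ that holds at exactly those letters which satisfy more
than $k/2$ of the $\varphi_x$. The \emph{deviation} of $x$ is
$\delta_x=\varphi_x\oplus\mu$.
\end{definition}

Every letter satisfies $\delta_x$ for at most $k/2$ indices $x$. Moreover
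$\varphi_x\equiv\varphi_y$ if and only if $\delta_x\equiv\delta_y$.

\begin{definition}
A \emph{ladder} is a sequence of \emph{cells} $c_1,\dots,c_s$. A cell $c$ has
two predicates $c.L$ and $c.H$, and a \emph{group} $c.G\subseteq X$. Its
\emph{zone} is $c.Z=c.H\wedge\neg c.L$. We require that:
\begin{enumerate}
\item[(L1)] $c_1.L\equiv\bot$, $c_s.H\equiv\top$, and
  $c_{i+1}.L\equiv c_i.H$ for $i<s$;
\item[(L2)] $c.L\sqsubseteq c.H$ and $c.Z$ is satisfiable, for each cell $c$;
\item[(L3)] $\delta_x\wedge c.L\equiv\bot$ and $c.Z\sqsubseteq\delta_x$, for
  each cell $c$ and each $x\in c.G$.
\end{enumerate}
If $\delta_x$ is satisfiable, the \emph{home} of $x$ is the first cell whose
zone meets $\delta_x$.
\end{definition}

The zones partition the letters, and $c.L$ is the union of the zones before
$c$. So the home of $x$ exists. It lies before $c$ exactly when
$\delta_x\wedge c.L$ is satisfiable, and after $c$ exactly when
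$\delta_x\wedge c.H$ is unsatisfiable. Two tests therefore locate the home
relative to any cell. By (L2) and (L3), every member of $c.G$ has home $c$.

The \emph{trivial} ladder has the single cell $(L,H,G)=(\bot,\top,\emptyset)$.
We \emph{insert} a new index $x$, with $\delta_x$ satisfiable and with home
$c$, as follows. If $c.Z\sqsubseteq\delta_x$, add $x$ to $c.G$. Otherwise let
\[
  M=c.L\vee(c.H\wedge\neg\delta_x),
\]
create the cell $(M,c.H,\{x\})$ just after $c$, and then set $c.H:=M$.

\begin{lemma}\label{lem:ladder}
Insertion turns a ladder into a ladder. In a ladder, every group has at most
$k/2$ members, and two inserted indices with equivalent predicates are in the
same group.
\end{lemma}
\begin{proof}
Let $L,H,Z$ be the values at the home $c$ of $x$ before the insertion. We know
that $\delta_x\wedge L\equiv\bot$ and that $\delta_x\wedge Z$ is satisfiable.
The case $Z\sqsubseteq\delta_x$ is then clear. In the other case
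$L\sqsubseteq M\sqsubseteq H$, and the two cells have zones
$Z\wedge\neg\delta_x$ and $Z\wedge\delta_x$. Both are satisfiable, which gives
(L1) and (L2). The old members of $c.G$ keep (L3), since $c.L$ is unchanged
and the zone has shrunk. The index $x$ satisfies (L3) in the new cell, because
$\delta_x\wedge M\equiv\delta_x\wedge L\equiv\bot$.

A letter in the zone of a cell satisfies $\delta_x$ for every member $x$ of
its group, so there are at most $k/2$ members. Finally, each inserted index
belongs to the group of its home, and the home depends only on
$\llbracket\delta_x\rrbracket$.
\end{proof}

For simulation we follow the approximation by preorders used in \cite{Cec17}.
Let $R_0=R_{init}$ and
\begin{equation}\label{eq:step}
  R_{i+1}=\{(p,r)\in R_i\mid
  \varphi\sqsubseteq\Gamma(r,R_i(q))\text{ for all }p\tr{\varphi}q\}.
\end{equation}

\begin{lemma}\label{lem:rounds}
Each $R_i$ is a preorder containing $R_{sim}$, and $R_{i+1}=R_i$ implies
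$R_i=R_{sim}$. States $p$ and $r$ share a class of $R_{i+1}$ if and only if
they share a class of $R_i$ and $\Gamma(p,R_i(q))\equiv\Gamma(r,R_i(q))$ for
all $q\in Q$.
\end{lemma}
\begin{proof}
Suppose that $R_i$ is a preorder. We claim that a pair $(p,r)\in R_i$ is in
$R_{i+1}$ if and only if
\begin{equation}\label{eq:upsets}
  \Gamma(p,R_i(q))\sqsubseteq\Gamma(r,R_i(q))\quad\text{for all }q\in Q.
\end{equation}
If \eqref{eq:upsets} holds and $p\tr{\varphi}q$, then reflexivity gives
$\varphi\sqsubseteq\Gamma(p,R_i(q))\sqsubseteq\Gamma(r,R_i(q))$. Conversely,
let $(p,r)\in R_{i+1}$ and $p\tr{\varphi}q'$ with $q'\in R_i(q)$.
Transitivity gives
$\varphi\sqsubseteq\Gamma(r,R_i(q'))\sqsubseteq\Gamma(r,R_i(q))$, and
\eqref{eq:upsets} follows. So $R_{i+1}$ is an intersection of preorders, and
its classes are as stated. By \eqref{eq:step}, a simulation contained in $R_i$
is contained in $R_{i+1}$, and $R_i$ is a simulation when $R_{i+1}=R_i$.
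\end{proof}

\section{Base Algorithm}\label{sec:base}

The algorithm has three functions. They use a routine $\fn{Find}$, which takes
a family of predicates and returns the indices of the satisfiable ones. They
also use \emph{bags}. A bag is a set of transitions stored together with its
\emph{label}, the disjunction of their guards.

\paragraph{Function $\fn{Classify}(X,\varphi)$.}
The input is a nonempty family $(\varphi_x)_{x\in X}$.
\begin{enumerate}
\item If $|X|=1$, return $\{X\}$.
\item Build the majority $\mu$ and the deviations $\delta_x$. Let
  $Y:=\fn{Find}(\delta)$.
\item Insert all $x\in Y$ into a trivial ladder.
\item Return the sets returned by $\fn{Classify}(G,\varphi)$ for the nonempty
  groups $G$, together with $X\setminus Y$ if it is not empty.
\end{enumerate}

\paragraph{Function $\fn{Split}(X,\psi)$.}
The input is a union $X$ of blocks of the current partition $P$, with a
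predicate $\psi_p$ for each $p\in X$.
\begin{enumerate}
\item For each block $C\subseteq X$, choose $p_C\in C$ and build
  $\varepsilon_C:=\bigvee_{p\in C}(\psi_p\oplus\psi_{p_C})$.
\item Replace each block $C\in\fn{Find}(\varepsilon)$ by the sets returned by
  $\fn{Classify}(C,\psi)$.
\end{enumerate}

\paragraph{Function $\fn{Bisim}(T,P_{init})$.}
Besides $P$, we keep a coarser partition $\mathcal S$. For $S\in\mathcal S$,
the transitions from $p$ into $S$, if any, form a bag $\Bag(p,S)$, whose label
is $\Gamma(p,S)$. To \emph{cut $P$ by $X$} is to replace each block $C$ by the
nonempty sets among $C\cap X$ and $C\setminus X$.
\begin{enumerate}
\item Let $P:=P_{init}$ and $\mathcal S:=\{Q\}$. Let $X$ be the set of states
  with an outgoing transition. Create $\Bag(p,Q)$ for each $p\in X$.
\item Cut $P$ by $X$ and call $\fn{Split}(X,\Gamma(\cdot,Q))$.
\item While some $S\in\mathcal S$ contains two blocks of $P$:
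  \begin{enumerate}
  \item Let $B$ be the smaller of two such blocks. In $\mathcal S$, replace
    $S$ by $B$ and $S\setminus B$.
  \item Let $X$ be the set of sources of the transitions entering $B$. For
    each $p\in X$, move these transitions from $\Bag(p,S)$ to a new bag
    $\Bag(p,B)$. Every bag $\Bag(p,S)$ now serves as $\Bag(p,S\setminus B)$.
  \item Cut $P$ by $X$.
  \item Call $\fn{Split}(X,\Gamma(\cdot,B))$, then
    $\fn{Split}(X,\Gamma(\cdot,S\setminus B))$.
  \end{enumerate}
\item Return $P$.
\end{enumerate}
Within an iteration, $B$ and $S$ denote fixed sets of states.

\begin{lemma}\label{lem:classify}
$\fn{Classify}(X,\varphi)$ returns the classes of the relation
$\varphi_x\equiv\varphi_y$ on $X$. The call $\fn{Split}(X,\psi)$ separates two
states $p,r$ of a block included in $X$ exactly when $\psi_p\not\equiv\psi_r$.
\end{lemma}
\begin{proof}
The set $X\setminus Y=\{x\mid\varphi_x\equiv\mu\}$ is empty or is one class.
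By Lemma~\ref{lem:ladder}, the groups partition $Y$ into unions of classes,
each of size at most $|X|/2$. The first claim follows by induction. For the
second, $\varepsilon_C$ is satisfiable exactly when $C$ contains two states
with inequivalent predicates.
\end{proof}

\begin{theorem}\label{th:correct}
$\fn{Bisim}(T,P_{init})$ returns $P_{bis}$, after fewer than $n$ iterations.
\end{theorem}
\begin{proof}
We show that the following properties hold before and after each iteration:
\begin{enumerate}
\item[(i)] $P$ refines $P_{init}$ and $\mathcal S$;
\item[(ii)] $P$ is stable for every member of $\mathcal S$;
\item[(iii)] $P_{bis}$ refines $P$.
\end{enumerate}
Line 2 splits the blocks of $P_{init}$ exactly according to $\Gamma(\cdot,Q)$,
so they hold initially, by Lemma~\ref{lem:stable}(1).

Consider an iteration. Property (i) is clearly kept. After line 3(c), a block
disjoint from $X$ needs no further splitting for $B$ or $S\setminus B$. This
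follows from Lemma~\ref{lem:stable}(3) and stability for $S$. The other blocks
are treated by line 3(d), so (ii) is kept. Two states are separated only if
they disagree on $\Gamma(\cdot,B)$ or on $\Gamma(\cdot,S\setminus B)$; for
line 3(c) this is again Lemma~\ref{lem:stable}(3). By (i) and (iii), $B$ and
$S\setminus B$ are unions of blocks of $P_{bis}$. So Lemma~\ref{lem:stable}(1)
shows that (iii) is kept.

Each iteration increases $|\mathcal S|$, so there are fewer than $n$. At the
end $P=\mathcal S$. By (i), (ii) and Lemma~\ref{lem:stable}(2), $P$ refines
$P_{bis}$. With (iii) we get $P=P_{bis}$.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Hypothesis}\label{sec:hyp}

The analysis relies on the following costs. They are established in
Section~\ref{sec:data}.
\begin{enumerate}
\item[(H1)] The sets $S$ and $B$ are chosen in $O(1)$ steps. Cutting $P$ by
  $X$, and listing the blocks included in $X$, take $O(|X|)$ steps. Replacing
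  a block $C$ by given subsets takes $O(|C|)$ steps.
\item[(H2)] A bag of $c\geq1$ transitions is created in $O(c)$ steps. We call
  $c$ its \emph{capacity}; it never changes. Deleting $k$ given transitions at
  once takes $O(k\log(2c/k))$ steps. Neither operation makes a test. The label
  is read in one step and has fewer gates than the bag currently has
  transitions, or is $\bot$.
\item[(H3)] Given $\psi$, we can tell in $O(1)$ steps whether a bag contains a
  transition whose guard is not included in $\psi$. If so, one is found in
  $O(\log 2c)$ steps.
\item[(H4)] $\fn{Find}$ on $k$ predicates, of which $t$ are satisfiable, takes
  $O(k)$ steps and makes $O(1+t\log(2k/t))$ tests. The last term is $0$ when
  $t=0$.
\item[(H5)] The majority of $k$ predicates is built in $O(k)$ steps, with no
  test.
\item[(H6)] Inserting at most $k$ indices into a trivial ladder takes
  $O(\sum_G|G|\log(2k/|G|))$ steps, where $G$ ranges over the final nonempty
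  groups.
\end{enumerate}

Both algorithms repeatedly \emph{move} transitions: they delete $k$ of them
from a bag and create a new bag containing exactly these $k$.

\begin{lemma}\label{lem:moves}
Let $m$ transitions be stored in disjoint bags, and let each of them be moved
at most $\log n$ times. Then all the moves take $O(m\log n)$ steps.
\end{lemma}
\begin{proof}
By (H2), a transition that goes from a bag of capacity $c$ to a bag of
capacity $c'$ can be charged $O(1+\log(c/c'))$. Its successive capacities
satisfy $m\geq c_0\geq c_1\geq\dots\geq1$. Its total charge is therefore
$O(\log n+\log m)=O(\log n)$.
\end{proof}

\subsection{The Cost of Bisimulation}

\begin{lemma}\label{lem:entropy}
Let a family of $k$ predicates have equivalence classes of sizes
$k_1,k_2,\dots$, and let $E=\sum_ik_i\log(k/k_i)$. Then $\fn{Classify}$ takes
$O(k+E)$ steps and makes $O(1+E)$ tests. Each tested predicate is a circuit
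with $O(k)$ gates over the given predicates.
\end{lemma}
\begin{proof}
Consider one call, on $k'$ indices. Let its nonempty groups have sizes
$g_1,g_2,\dots$, with sum $t$, and put
\[
  W=\sum_jg_j\log(k'/g_j).
\]
Lemma~\ref{lem:ladder} gives $g_j\leq k'/2$. Hence $t\leq W$ and
\[
  t\log(2k'/t)\leq\sum_jg_j\log(2k'/g_j)\leq2W.
\]
By (H4), (H5) and (H6), the call takes $O(k'+W)$ steps and makes $O(1+W)$
tests, not counting its recursive calls. For a recursive call, the terms $k'$
and $1$ are covered by the quantity $W$ of its parent. It remains to add up
the quantities $W$.

An index $x$ takes part in nested calls of sizes
$k=s_0>s_1>\dots>s_r$. It contributes
$\sum_{j<r}\log(s_j/s_{j+1})=\log(k/s_r)$ to the sum. The last of these calls
contains the whole class of $x$, so $s_r$ is at least the size of that class.
The sum is thus at most $E$.

Every call starts afresh from the given predicates. It uses $O(k')$ gates for
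the majority, the deviations and $\fn{Find}$, and $O(1)$ gates per cell. A
test adds $O(1)$ gates to these.
\end{proof}

\begin{theorem}\label{th:bisim}
On a normalized symbolic automaton with $n$ states and $m$ transitions,
$\fn{Bisim}$ computes $P_{bis}$ in $O(m\log n)$ steps, of which $O(n\log n)$
are tests. Each tested predicate is a circuit with $O(m)$ gates over the
guards.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{th:correct}. Since $|B|\leq|S|/2$, a state belongs
to the set $B$ in at most $\log n$ iterations. So the sets $B$, the
transitions entering them and the sets $X$ have total size $O(m\log n)$. By
Lemma~\ref{lem:moves}, the bags cost $O(m\log n)$ steps. By (H1) and (H4), so
does everything else outside $\fn{Classify}$.

Tests occur only in $\fn{Split}$, which is called fewer than $2n$ times. If a
call splits $t$ blocks, its use of $\fn{Find}$ makes $O(1+t\log n)$ tests.
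Fewer than $n$ blocks are split in the whole run, so these tests number
$O(n\log n)$.

Now consider a call to $\fn{Classify}$ made by $\fn{Split}$ on a block $C$.
Its entropy is
\[
  E=\sum_{p\in C}\log\frac{|C|}{|C_p|},
\]
where $C_p$ is the new block of $p$. We have $E\geq1$, because $C$ is really
split. By Lemma~\ref{lem:entropy}, the call takes $O(|C|+E)$ steps and makes
$O(E)$ tests. The terms $|C|$ are covered by the sizes of the sets $X$. The
block of a given state only shrinks, so its contributions to the entropies
add up to at most $\log n$. All the entropies thus add up to at most
$n\log n$.

Finally, the predicates given to one call of $\fn{Split}$ are labels of
disjoint bags. They have $O(m)$ gates in total, and a tested predicate adds
$O(n)$ gates.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{th:lower}
Consider algorithms that compute $P_{bis}$ and access the guards only through
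connectives and tests. The following bounds hold in the worst case, already on
deterministic automata with $n+1$ states and $n$ transitions.
\begin{enumerate}
\item Every algorithm makes $\Omega(n\log n)$ tests, even if it is randomized
  and only succeeds with probability $2/3$.
\item A deterministic algorithm whose tested predicates are each built from at
  most $t\geq2$ guards makes at least $n(n-1)/(t(t-1))$ tests.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the algebra of finite and cofinite sets of integers. The states are
$p_1,\dots,p_n$ and $q$, the transitions are $p_i\tr{\varphi_i}q$ with
$\llbracket\varphi_i\rrbracket=\{a_i\}$, and $P_{init}=\{Q\}$. The states
$p_i$ and $p_j$ are bisimilar exactly when $a_i=a_j$. All these instances have
the same graph, so an algorithm can tell them apart only by its tests.

Fix one instance for each partition of $\{p_1,\dots,p_n\}$. There are
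$N\geq\lfloor n/2\rfloor!$ of them, with distinct answers. Once its random
bits are fixed, an algorithm that makes at most $s$ tests has at most $2^s$
possible outputs. On a uniformly chosen instance it succeeds with probability
at most $2^s/N$. This proves 1.

For 2, run the algorithm with pairwise distinct $a_i$. Suppose that no tested
predicate involves both $\varphi_i$ and $\varphi_j$, and change $a_j$ to
$a_i$. The guards involved in each of these tests still denote distinct
singletons, so each test has the same outcome. The output is then the same,
and it is wrong for one of the two instances. Hence every pair of guards
occurs in some test, and one test covers at most $\binom t2$ pairs.
\end{proof}

In particular, a deterministic algorithm that makes $O(n\log n)$ tests must
sometimes test a predicate built from $\Omega(\sqrt{n/\log n})$ guards.

\subsection{The Simulation Version}

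We compute the sequence \eqref{eq:step}, one term per round. As in
\cite{Cec13}, lost pairs of blocks are recorded in a list $\NotRel$ that does
not mention letters, and their effect on transitions is derived only when it
is needed. The test for a violated transition is that of \cite{HLS18}. Bags
replace the counters. A second family of bags spares us from retesting every
transition that enters a block.

The current relation $R$ is represented by a partition $P$ and a matrix $\Rel$
on $P$. Blocks have names, and a block keeps its name and its data when it
shrinks. For blocks $B,D$ and a state $r$ we store two bags:
\begin{itemize}
\item $\Out(B,r)$ holds the transitions from $r$ into $R(B)$, so that its
  label is $\Gamma(r,R(B))$;
\item $\In(D,B)$ holds the transitions $p\tr{\varphi}q$ with $q\in B$ and
  $D\subseteq R(p)$.
\end{itemize}
We also keep a set $\Todo$ of pairs $(B,r)$. Initially $P$ and $\Rel$
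represent $R_0$, and $\Todo$ contains all pairs.

Let $B'$ be a subset of a block $B$ with $|B'|\leq|B|/2$. To \emph{detach}
$B'$, we make it a new block, with a copy of the row and column of $B$ in
$\Rel$. For each older block $D$, we move the transitions of $\In(D,B)$ that
enter $B'$ to a new bag $\In(D,B')$. We build all the bags $\Out(B',\cdot)$
and $\In(B',\cdot)$ by one scan of the transitions. Finally we add $(B',r)$ to
$\Todo$ for every state $r$. This leaves $R$ unchanged, and all bags keep the
meaning given above.

A round has three phases.
\begin{enumerate}
\item For each block $B$ that existed at the start of the round and occurs in
  $\Todo$, let $M=\{r\mid(B,r)\in\Todo\}$. For each current block $C$ that
  meets $M$, call $\fn{Classify}$ with the labels of $\Out(B,\cdot)$ on
  $C\cap M$, together with one state of $C\setminus M$ if there is one. The
  other states of $C\setminus M$ follow this representative. If $C$ falls into
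  several parts, detach all of them except a largest one.
\item For each $(B,r)\in\Todo$, let $D$ be the block of $r$. While $\In(D,B)$
  contains a transition $p\tr{\varphi}q$ such that $\varphi$ is not included
  in the label of $\Out(B,r)$, do the following. Let $C$ be the block of $p$.
  Set $\Rel(C,D)$ to false, delete from the bags $\In(D,\cdot)$ all
  transitions leaving $C$, and append $(C,D)$ to $\NotRel$.
\item If $\NotRel$ is empty, return $(P,\Rel)$. Otherwise empty $\Todo$. For
  each $(C,D)\in\NotRel$ and each transition $r\tr{\varphi}q$ with $q\in D$,
  delete this transition from $\Out(C,r)$ and add $(C,r)$ to $\Todo$. Then
  empty $\NotRel$.
\end{enumerate}

\begin{lemma}\label{lem:siminv}
At the start of round $i\geq0$, the blocks are the classes of $R_i$, the
matrix and the bags correspond to $R=R_i$, and
\begin{equation}\label{eq:todo}
  (B,r)\notin\Todo\quad\Longrightarrow\quad
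  i\geq1\ \text{ and }\ \Gamma(r,R_i(B))\equiv\Gamma(r,R_{i-1}(B)).
\end{equation}
The algorithm returns a representation of $R_{sim}$.
\end{lemma}
\begin{proof}
The properties hold for $i=0$. Assume them for $i$. Phase 1 preserves
\eqref{eq:todo}, because all pairs that involve a new block are put in
$\Todo$. The bags $\Out$ correspond to $R_i$ until phase 3.

In phase 1, two states outside $M$ that share a class of $R_i$ have equivalent
labels. This follows from \eqref{eq:todo} and from Lemma~\ref{lem:rounds}
applied to $i-1$. So one representative is enough, and a block $B$ absent from
$\Todo$ would cause no split. Phase 1 therefore splits the blocks according to
$\Gamma(\cdot,R_i(B))$ for every class $B$ of $R_i$. By
Lemma~\ref{lem:rounds}, it produces the classes of $R_{i+1}$. In particular,
$R_{i+1}$ either contains or avoids each product $C\times D$ of blocks.

If phase 2 removes $(C,D)$, the transition it found shows that
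$(p,r)\notin R_{i+1}$. So $C\times D$ is disjoint from $R_{i+1}$. Conversely,
let $(p,r)\in R_i\setminus R_{i+1}$. There is a transition $p\tr{\varphi}q$
with $\varphi\not\sqsubseteq\Gamma(r,R_i(q))$. Let $B$ be the block of $q$ and
$D$ the block of $r$. If $(B,r)$ were not in $\Todo$, then \eqref{eq:todo} and
the definition of $R_i$ would give
\[
  \varphi\sqsubseteq\Gamma(r,R_{i-1}(q))\equiv\Gamma(r,R_i(q)),
\]
a contradiction. So phase 2 treats $(B,r)$, and its loop cannot end while this
transition is in $\In(D,B)$. The transition leaves that bag only when the pair
made of the block of $p$ and $D$ is removed. Hence, after phase 2, the matrix
and the bags $\In$ correspond to $R_{i+1}$.

Phase 3 updates the bags $\Out$ and puts in $\Todo$ every pair whose bag has
changed, which gives \eqref{eq:todo} for $i+1$. The algorithm stops exactly
when $R_{i+1}=R_i$, and Lemma~\ref{lem:rounds} concludes.
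\end{proof}

Since every $R_i$ contains $R_{sim}$, at most $|P_{sim}|$ names are ever used.
We show that each name accounts for $O(m\log n)$ steps.
\begin{itemize}
\item Creating a block takes $O(m)$ steps, apart from the moves. This includes
  listing the parts of the block that was split. It adds $n$ entries to
  $\Todo$.
\item A state lies in a detached part at most $\log n$ times. For a fixed name
  $D$, scanning the transitions that enter detached parts, and moving them
  among the bags $\In(D,\cdot)$, takes $O(m\log n)$ steps by
  Lemma~\ref{lem:moves}.
\item For a fixed name $D$, the set of states below $D$ only shrinks. So phase
  2 scans each state at most once for $D$, and deletes each transition at most
  once from $\In(D,\cdot)$. A deletion takes $O(\log n)$ steps. Every
  successful search causes a deletion, and takes $O(\log n)$ steps by (H3).
\item For a fixed name $C$, the set $R(C)$ only shrinks. So phase 3 scans each
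  state at most once for $C$, and deletes each transition at most once from
  $\Out(C,\cdot)$. This takes $O(m\log n)$ steps and adds at most $m$ entries
  to $\Todo$.
\item Each entry of $\Todo$ costs $O(\log n)$ steps in phase 1, by
  Lemma~\ref{lem:entropy}. It costs $O(1)$ steps for the final, unsuccessful
  search in phase 2.
\end{itemize}
Every round but the last deletes a transition from some bag, which pays for
the constant overhead of the round. We have proved the following.

\begin{theorem}\label{th:sim}
Given a normalized symbolic automaton with $n$ states and $m$ transitions, and
a preorder $R_{init}$, the largest simulation contained in $R_{init}$ can be
computed deterministically in $O(|P_{sim}|\,m\log n)$ steps.
\end{theorem}

\section{Data structures}\label{sec:data}

\paragraph{Partitions.}
As in \cite{PT87}, a block is a doubly linked list of states with its size,
each state points to its block, and each member of $\mathcal S$ lists its
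blocks. The members with at least two blocks are kept in a list. This gives
(H1). Each state also lists its incoming and outgoing transitions. In the
simulation version, each name has arrays indexed by states, by names and by
transitions, of total size $O(m)$. The set $\Todo$ is kept as one list per
name, with a mark for each entry. Moving the states of $M$ to the front of
their blocks finds the representatives of phase 1 in $O(|M|)$ steps.

\paragraph{Trees of disjunctions.}
Store $c$ predicates at the leaves of a binary tree with $O(c)$ nodes and
height $\lceil\log c\rceil$. Each inner node holds the disjunction of its
children. When one child holds the constant $\bot$, the node simply points to
the predicate of the other. The paths from the root to $t\geq1$ leaves contain
at most $\min(2^j,t)$ nodes of depth $j$. They therefore contain
\begin{equation}\label{eq:paths}
  O(t\log(2c/t))
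\end{equation}
nodes in all.

A bag is such a tree over its guards, and each transition has a pointer to its
leaf in every bag that contains it. To delete $k$ transitions, we set their
leaves to $\bot$ and mark their ancestors, stopping at nodes already marked.
We then recompute the marked nodes in post-order. By \eqref{eq:paths}, this
gives (H2). A disjunction is included in $\psi$ if and only if all its members
are. So one test at the root, followed if needed by a descent to a leaf, gives
(H3).

The routine $\fn{Find}$ is binary splitting, as in group testing \cite{DH00}.
It builds the tree, tests the root, and tests the children of every inner node
found satisfiable. The satisfiable nodes are exactly those on the paths to
satisfiable leaves. So \eqref{eq:paths} gives (H4).

\paragraph{Majority.}
A Boolean circuit applied to predicates acts on each letter separately. We add
$k$ bits by a balanced tree of ripple-carry adders. Level $j$ has
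$O(k/2^j)$ adders with $O(j)$ gates each, for a total of $O(k)$ gates.
Comparing the sum with $\lfloor k/2\rfloor$ takes $O(\log k)$ more. This gives
(H5).

\paragraph{Ladders.}
We use search trees of doubly exponential sizes, as in \cite{Fre84,Iac01}. Let
$k\geq2$ and $J=\lceil\log\log k\rceil$. We keep AVL trees $A_0,\dots,A_J$ of
cells, each ordered as in the ladder. The tree $A_J$ contains all cells. For
$j<J$, the tree $A_j$ contains the cells whose group has at least $k/2^{2^j}$
members. Each $A_j$ has at most $2^{2^j}+1$ cells. Two tests locate a home
relative to a cell, so a search in $A_j$ takes $O(2^j)$ steps.

To find the home of $x$, we search $A_0,A_1,\dots$ in turn until we meet it.
This always takes $O(\log k)$ steps. If the group of the home currently has
$s\geq1$ members, the search ends no later than the first $j$ with
$2^j\geq\log(k/s)$, and takes $O(1+\log(k/s))$ steps.

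An insertion never changes the order of the existing cells, and groups only
grow. A cell therefore enters each tree at most once and never leaves it. It
is placed by a search with any member of its group. These placements take
$O(\log k)$ steps per cell, which we charge to the first member. Thus the
$s$-th member of a group costs $O(\log(2k/s))$ steps. A group of final size
$g$ costs
\[
  O\Bigl(\sum_{s=1}^{g}\log\frac{2k}{s}\Bigr)
  =O\Bigl(g\log\frac{2k}{g}\Bigr),
\]
since $g!\geq(g/e)^g$. This is (H6).

\section{Future Works}

The number of tests for bisimulation is now known up to a constant factor, and
so is the number of steps when $m=O(n)$. We do not know whether $O(m+n\log n)$
connectives suffice for denser automata, nor whether the factor $\log n$ in
Theorem~\ref{th:sim} can be removed.

The algorithms have not been implemented. When the cost of a test grows
quickly with its size, many small tests may be cheaper than a few large ones.
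It would be interesting to find the best trade-off between the number of tests
and their size, for which Theorem~\ref{th:lower} gives a first lower bound.

\end{document}
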